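\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bz}{\mathbf{0}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[The partition function via a linear contraction]{Asymptotics of the partition function for random matrices via a linear contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ercolani and McLaughlin on the partition function of a Hermitian matrix model near the Gaussian one. Its logarithm has a complete expansion in powers of $N^{-2}$, uniform in the parameters and differentiable term by term, whose coefficients are analytic and count maps by genus. The proof iterates one integration by parts identity. This identity is linear on products of traces, and it is a contraction up to degree $N^{2/3}$. No Riemann--Hilbert problem, equilibrium measure, concentration inequality or induction on the genus is used. We also recover the expansion of the mean density of eigenvalues against smooth test functions.
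\end{abstract}

\maketitle
\tableofcontents

\section{Motivation and Background}

The subject of this paper is the large $N$ behavior of the integrals
\begin{equation}\label{Z}
Z_N(\bt)=\int_{\R^N}\prod_{i<j}(\lambda_i-\lambda_j)^2\prod_{i=1}^N e^{-NV_\bt(\lambda_i)}\,d^N\lambda,
\qquad
V_\bt(\lambda)=\frac{\lambda^2}{2}+\sum_{j=1}^{\nu}t_j\lambda^j .
\end{equation}
We fix an even $\nu\ge2$ (for odd $\nu\ge3$ and $t_\nu\neq0$ the integral diverges), and we write $\hat Z_N(\bt)=Z_N(\bt)/Z_N(\bz)$. Ercolani and McLaughlin \cite{EM} take the parameters in
\[
\T(T,\gamma)=\Big\{\bt\in\R^\nu:\ |\bt|\le T,\ \ t_\nu>\gamma\sum_{j<\nu}|t_j|\Big\},
\]
with $T$ small and $\gamma$ large. We will work with two explicit sets,
\begin{align*}
\Omega&=\Big\{\bt\in\C^\nu:\ \sum_j j\,24^j|t_j|<2\Big\},\\
\K&=\Big\{\bt\in\R^\nu:\ \sum_j j\,24^j|t_j|\le1,\quad \lambda^2\le 2\lambda V_\bt'(\lambda)+1\ \text{ for all }\lambda\in\R\Big\}.
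\end{align*}
For every $\gamma>0$, the set $\K$ contains $\T(T,\gamma)$ once $T$ is small (Lemma \ref{lem:K}). Theorems \ref{thm:main}, \ref{thm:maps} and \ref{thm:density} correspond to the three results of \cite{EM}. The first is the main theorem.

\begin{thm}\label{thm:main}
There are holomorphic functions $e_0,e_1,\dots$ on $\Omega$ such that
\begin{equation}\label{expansion}
\log\hat Z_N(\bt)\sim N^2e_0(\bt)+e_1(\bt)+N^{-2}e_2(\bt)+\cdots
\end{equation}
uniformly on $\K$, together with all derivatives. That is, for each $k\ge0$ and each multi-index $\alpha$ there is a constant $C$ such that
\[
\Big|\partial_\bt^\alpha\log\hat Z_N(\bt)-\sum_{g=0}^{k}N^{2-2g}\,\partial_\bt^\alpha e_g(\bt)\Big|\le CN^{-2k}
\qquad\text{for all }\bt\in\K,\ N\ge1 .
\]
In particular, for every $\gamma>0$ there is $T>0$ such that all these estimates hold on $\T(T,\gamma)$.
\end{thm}

\noindent{\bf Remark:} We call a function \emph{smooth on $\K$} if it is continuous on $\K$, smooth in the interior, and its derivatives extend continuously to $\K$. Derivatives at boundary points are these extensions.

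\subsection{Motivation: random matrix theory}
Divided by $Z_N(\bt)$, the integrand in \eqref{Z} is the joint density of the eigenvalues of an $N\times N$ Hermitian matrix $M$ with law proportional to $e^{-N\Tr V_\bt(M)}dM$. Let $\E=\E_\bt$ be the corresponding expectation, and put
\[
p(f)=\frac1N\sum_{i=1}^Nf(\lambda_i),\qquad p_k=p(\lambda^k)=\frac1N\Tr M^k,\qquad p_0=1 .
\]
If $X$ is a polynomially bounded function of the eigenvalues, differentiation under the integral sign gives
\begin{equation}\label{deriv}
\partial_{t_j}\log Z_N=-N^2\,\E[p_j],\qquad
\partial_{t_j}\E[X]=-N^2\big(\E[p_jX]-\E[p_j]\,\E[X]\big).
\end{equation}
So Theorem \ref{thm:main} describes the joint cumulants of the traces to all orders in $N$.

\subsection{Motivation: graphical enumeration}\label{ss:maps}
Let $\bn=(n_1,\dots,n_\nu)$ be a vector of nonnegative integers. For each $j$, take $n_j$ labelled vertices, each carrying $j$ labelled half-edges in a fixed cyclic order. Let $\sigma$ be the permutation of the half-edges whose cycles are these cyclic orders. A \emph{diagram} is a pairing $\omega$ of the half-edges, viewed as an involution. Its edges are the pairs, and its faces are the cycles of $\sigma\omega$. Set
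\[
\chi(\omega)=\#\text{vertices}-\#\text{edges}+\#\text{faces}.
\]
A connected diagram is a cell decomposition of a closed oriented surface whose genus $g$ satisfies $\chi(\omega)=2-2g$. It is then called a \emph{$g$-map}. Let $\kappa_g(\bn)$ be the number of $g$-maps.

\begin{thm}\label{thm:maps}
For every $g\ge0$ and all $\bt$ near $\bz$,
\[
e_g(\bt)=\sum_{\bn\ne\bz}\kappa_g(\bn)\prod_{j=1}^\nu\frac{(-t_j)^{n_j}}{n_j!}.
\]
\end{thm}

\subsection{Brief discussion of history}
The expansion \eqref{expansion} was derived formally by Bessis, Itzykson and Zuber \cite{BIZ}. The proofs that we know of fall into three groups.

The original proof \cite{EM} and that of Bleher and Its \cite{BI} rest on the steepest descent analysis of the Riemann--Hilbert problem for orthogonal polynomials.

A second group uses loop (Schwinger--Dyson) equations. It includes the work of Albeverio, Pastur and Shcherbina \cite{APS}, Guionnet and Maurel-Segala \cite{GMS1,GMS2,MS}, and Borot and Guionnet \cite{BG}. One identifies the limiting eigenvalue distribution, bounds the fluctuations around it by a concentration estimate, inverts the linearized loop equation, and then improves the estimates on a hierarchy of centered correlators one order at a time. In the perturbative version \cite{MS}, the allowed range of $\bt$ depends on the order of the expansion.

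A third group uses free probability. Parraud and Schnelli \cite{PS} build a linear master equation by interpolating between random matrices and free semicircular operators. Iterating it gives all orders on a single range of couplings. Jekel, Nikitopoulos and Parraud \cite{JNP} treat a class of smooth convex potentials by means of Langevin dynamics and transport.

The proof below also uses loop equations, but it neither centers nor linearizes them. On \emph{products} of traces they are already linear. Chatterjee \cite{Ch} and Chatterjee and Jafarov \cite{CJ} exploited this fact in lattice gauge theory, and their papers, with \cite{PS}, are the closest to ours. In \cite{CJ} the $1/N$ expansion is obtained by induction on the order, on a range of couplings that depends on the order. The weights we use play the role of the Catalan numbers in \cite{GMS1,Ch}.

What shortens the argument is that the $N^{-2}$ term of the loop equation is kept \emph{inside} the contraction, with $N^{-2}$ replaced by a complex variable $\eps$. The $i$th step of the iteration then contributes a polynomial in $(\eps,\bt)$ of size $O(2^{-i})$ for $|\eps|$ up to order $i^{-3}$. Cauchy's estimate turns this into all the coefficients, their analyticity and all the remainder bounds at once. The only a priori information needed is a crude bound on moments; nothing has to be known about fluctuations, or even about the existence of a limit.

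\subsection{The mean density of eigenvalues}
Let $\pi_0,\pi_1,\dots$ be the orthonormal polynomials for the weight $e^{-NV_\bt}$, and let $\varphi_n=\pi_ne^{-NV_\bt/2}$. The classical formula of Gaudin and Mehta \cite{Mehta} states that
\begin{equation}\label{GM}
\E[p(f)]=\int_\R f(\lambda)\rho_N(\lambda)\,d\lambda,\qquad \rho_N=\frac1N\sum_{n=0}^{N-1}\varphi_n^2 .
\end{equation}
In \cite{EM}, Theorem \ref{thm:main} is deduced from an expansion of these integrals. Here only moments are needed for Theorem \ref{thm:main}, and general test functions come afterwards.

\begin{thm}\label{thm:density}
Let $f\in C^\infty(\R)$ be bounded by a polynomial. There are smooth functions $f_0,f_1,\dots$ on $\K$ such that
\[
\int_\R f(\lambda)\rho_N(\lambda)\,d\lambda\sim f_0(\bt)+N^{-2}f_1(\bt)+N^{-4}f_2(\bt)+\cdots
\]
uniformly on $\K$, together with all derivatives in $\bt$. If $f$ is real analytic in a neighborhood of $[-12,12]$, then each $f_g$ is real analytic at every point of $\K$.
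\end{thm}

\begin{rem}
Theorem 1.3 of \cite{EM} asserts that the $f_g$ are analytic for every smooth $f$. That clause needs a further hypothesis on $f$. Take $\nu=2$ and $\bt=(0,s)$ with $0<s\le T$. Then $f_0$ is the integral of $f$ against the semicircle law of radius $2/\sqrt{1+2s}$. Fix $s_0\in(0,T)$, and let $f$ be smooth, bounded, zero up to $2/\sqrt{1+2s_0}$ and positive beyond that point. Then $f_0>0$ for $s<s_0$ and $f_0=0$ for $s\ge s_0$, so $f_0$ is not analytic. This has no bearing on Theorems \ref{thm:main} and \ref{thm:maps}, which involve only polynomial $f$.
\end{rem}

Section \ref{sec:maps} recalls how Theorem \ref{thm:maps} follows from Theorem \ref{thm:main}. Sections \ref{sec:moments} and \ref{sec:main} contain the whole proof of Theorem \ref{thm:main}. Section \ref{sec:density} proves Theorem \ref{thm:density}.

\section{Enumeration of $g$-maps}\label{sec:maps}

\begin{proof}[Proof of Theorem \ref{thm:maps}, given Theorem \ref{thm:main}]
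The computation is that of \cite{BIZ,EM}. At $\bt=\bz$ the entries of $M$ are centered Gaussian variables with $\E[M_{ab}M_{cd}]=N^{-1}\delta_{ad}\delta_{bc}$. With the notation of Section \ref{ss:maps},
\[
\prod_j(\Tr M^j)^{n_j}=\sum_a\prod_hM_{a(h),\,a(\sigma h)},
\]
where $h$ runs over the half-edges and $a$ over the functions from half-edges to $\{1,\dots,N\}$. By Wick's formula, the expectation of each product is a sum over pairings $\omega$. A pairing contributes $N^{-\#\text{edges}}$ if $a$ is constant on the cycles of $\sigma\omega$, and zero otherwise. Hence
\[
(-\partial_\bt)^\bn\hat Z_N(\bz)=\E_\bz\Big[\prod_j(N\Tr M^j)^{n_j}\Big]=\sum_\omega N^{\chi(\omega)} .
\]
A diagram amounts to a partition of the vertices and a connected diagram on each block, and $N^{\chi}$ is multiplicative over the blocks. By the exponential formula \cite[\S5.1]{Stanley}, taking the logarithm of the formal Taylor series retains exactly the connected diagrams:
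\[
(-\partial_\bt)^\bn\log\hat Z_N(\bz)=\sum_{g\ge0}\kappa_g(\bn)N^{2-2g}\qquad(\bn\neq\bz).
\]
This sum is finite. Comparing it with Theorem \ref{thm:main} at the point $\bz\in\K$ gives $(-\partial_\bt)^\bn e_g(\bz)=\kappa_g(\bn)$. Likewise $\hat Z_N(\bz)=1$ gives $e_g(\bz)=0$. Since $e_g$ is holomorphic, it equals its Taylor series near $\bz$.
\end{proof}

\section{Asymptotics for moments via a contraction}\label{sec:moments}

\subsection{The parameter set and a bound on moments}

\begin{lem}\label{lem:K}
The set $\K$ is compact and convex, and it contains $\bz$. For each $\gamma>0$ it contains $\T(T,\gamma)$ for all small $T$. There is a constant $C$ such that $V_\bt(\lambda)\ge\lambda^2/8-C$ for all $\bt\in\K$ and $\lambda\in\R$.
\end{lem}

\begin{proof}
The second condition defining $\K$ reads $\lambda^2+1+2\sum_jjt_j\lambda^j\ge0$. For each $\lambda$ this is an affine inequality in $\bt$ which holds at $\bz$. For $\bt\in\T(T,\gamma)$, since $\nu$ is even,
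\[
\sum_jjt_j\lambda^j\ \ge\ \nu t_\nu\big(\lambda^\nu-\gamma^{-1}\max(1,|\lambda|)^{\nu-1}\big)\ \ge\ -C_{\gamma,\nu}\,T ,
\]
so both conditions hold when $T$ is small. The last claim follows by integrating $V_\bt'$, since $\lambda V_\bt'(\lambda)\ge\lambda^2/4$ for $|\lambda|\ge2$.
\end{proof}

In particular $\K$ is a convex set with nonempty interior. By dominated convergence, $\log Z_N$ and $\E[X]$ are smooth on $\K$ and satisfy \eqref{deriv}. The integrations by parts below have no boundary terms.

\begin{lem}\label{lem:moments}
Let $\bt\in\K$, and let $k_1,\dots,k_r$ be nonnegative integers with sum $d\le N$. Then
\[
\E\big[p(|\lambda|^{k_1})\cdots p(|\lambda|^{k_r})\big]\le 6^d .
\]
\end{lem}

\begin{proof}
The derivative of $\lambda\pi_n^2e^{-NV_\bt}$ has integral zero, and $\lambda\pi_n'-n\pi_n$ has degree less than $n$. Therefore
\begin{equation}\label{freud}
\int\lambda V_\bt'(\lambda)\,\varphi_n^2\,d\lambda=\frac{2n+1}{N}.
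\end{equation}
Since $\lambda^2\le2\lambda V_\bt'+1$, it follows that $\|\lambda\varphi_n\|_{L^2}\le3$ for $n<2N$. By the three-term recurrence, $\lambda\varphi_n$ is then a combination of $\varphi_{n-1},\varphi_n,\varphi_{n+1}$ whose coefficients have absolute values summing to at most $3\sqrt3<6$. Applying this $d$ times gives, for $n<N$,
\[
\int|\lambda|^d\varphi_n^2\,d\lambda\le\|\lambda^d\varphi_n\|_{L^2}\le6^d .
\]
So $\E[p(|\lambda|^d)]\le6^d$ by \eqref{GM}. Finally, $\prod_ip(|\lambda|^{k_i})\le p(|\lambda|^d)$ by H\"older's inequality.
\end{proof}

Identities of the type \eqref{freud} go back at least to Freud \cite{Freud}. A lower bound on $\lambda V'(\lambda)$ is also the ``trapping'' hypothesis used to control moments in \cite{GMS3}.

\subsection{The loop equation}
Let $\cP=\C[p_1,p_2,\dots]$, where the $p_k$ are now independent indeterminates, $\deg p_k=k$ and $p_0=1$. Inside an expectation, an element of $\cP$ is evaluated at the eigenvalues. We write $[P]_0$ for the constant term of $P$.

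For $\eps\in\C$ and $\bt\in\C^\nu$ we define a linear map $\cL=\cL_{\eps,\bt}$ on $\cP$. Put $\cL1=0$. Write any other monomial as $p_kQ$, where $k\ge1$ is the largest index present, and put
\begin{equation}\label{L}
\cL(p_kQ)=\sum_{\substack{a+b=k-2\\a,b\ge0}}p_ap_b\,Q\ -\ \sum_{j=1}^\nu jt_j\,p_{k+j-2}\,Q\ +\ \eps\sum_{l\ge1}l\,p_{k+l-2}\,\frac{\partial Q}{\partial p_l}.
\end{equation}
The map $\cL$ is affine in $(\eps,\bt)$, and it raises degrees by at most $\nu$.

\begin{lem}\label{lem:loop}
If $\bt\in\K$ and $\eps=N^{-2}$, then $\E[P]=[P]_0+\E[\cL P]$ for all $P\in\cP$.
\end{lem}

\begin{proof}
It suffices to treat $P=p_kQ$. Let $W$ be the integrand in \eqref{Z}. The function $\sum_i\partial_{\lambda_i}(\lambda_i^{k-1}QW)$ has integral zero, and it equals $W$ times
\[
\Big(\sum_i(k-1)\lambda_i^{k-2}+\sum_{i\ne j}\frac{\lambda_i^{k-1}-\lambda_j^{k-1}}{\lambda_i-\lambda_j}\Big)Q
\ -\ N\sum_i\lambda_i^{k-1}V_\bt'(\lambda_i)\,Q\ +\ \sum_i\lambda_i^{k-1}\partial_{\lambda_i}Q .
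\]
These three terms are, in order,
\[
N^2\sum_{a+b=k-2}p_ap_b\,Q,\qquad -N^2\Big(p_k+\sum_jjt_jp_{k+j-2}\Big)Q,\qquad \sum_ll\,p_{k+l-2}\frac{\partial Q}{\partial p_l}.
\]
Their sum is $N^2(\cL P-P)$.
\end{proof}

For example, at $\bt=\bz$ one has $\cL p_4=2p_2+p_1^2$ and $\cL^2p_4=2+\eps$, so that $\E[p_4]=2+N^{-2}$. For general $\bt$ the iteration does not terminate, and we need a norm.

\subsection{The contraction}
Give $p_k$ the weight
\[
w_k=\frac{24^k}{(k+1)^2},\qquad\text{so that}\quad w_0=1,\quad 6^k\le w_k\le24^k .
\]
For a monomial $Q=p_{k_1}\cdots p_{k_r}$ let $\|Q\|=w_{k_1}\cdots w_{k_r}$, and for a combination of distinct monomials let $\|\sum c_QQ\|=\sum|c_Q|\,\|Q\|$. Then $|[P]_0|\le\|P\|$, and Lemma \ref{lem:moments} gives
\begin{equation}\label{apriori}
|\E[P]|\le\|P\|\qquad\text{if }\bt\in\K\text{ and }\deg P\le N .
\end{equation}

\begin{lem}\label{lem:contract}
If $\bt\in\Omega$, $\deg P\le d$ and $|\eps|\,d^3\le1$, then $\|\cL P\|\le\frac12\|P\|$.
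\end{lem}

\begin{proof}
Again it suffices to treat $P=p_kQ$. Note that $24^{k-2}/k^2\le w_k/144$. Hence
\[
\sum_{a+b=k-2}w_aw_b=\frac{24^{k-2}}{k^2}\sum_{a=1}^{k-1}\Big(\frac1a+\frac1{k-a}\Big)^2\le\frac{w_k}{144}\cdot4\sum_{a\ge1}\frac1{a^2}\le\frac{w_k}{18},
\qquad
w_{k+j-2}\le\frac{24^j\,w_k}{144}\quad(j\ge1).
\]
So the first sum in \eqref{L} has norm at most $\|P\|/18$. By the definition of $\Omega$, the second has norm at most $\|P\|/72$. In the third, each factor $p_l$ of $Q$, counted with multiplicity, contributes a term of norm
\[
|\eps|\,\frac{l\,w_{k+l-2}}{w_kw_l}\,\|P\|\le|\eps|\,\frac{l(l+1)^2}{144}\,\|P\|\le|\eps|\,\frac{l^3}{36}\,\|P\| .
\]
The indices $l$ add up to at most $d$, so these terms add up to at most $\|P\|/36$.
\end{proof}

\subsection{The iteration and its asymptotic expansion}
Fix $P\in\cP$ and an integer $d\ge\max(1,\deg P)$, and set $d_i=d+i\nu$. In this subsection $C_k$ denotes a constant depending only on $k$ and $\nu$. Since $d_{n+i}\le(1+i\nu)d_n$,
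\begin{equation}\label{sum}
\sum_{i\ge n}2^{-i}d_i^{3k}\le C_k\,2^{-n}d_n^{3k}.
\end{equation}
The constant term of the $i$th iterate,
\[
u_i(\eps,\bt)=[\cL^iP]_0=\sum_{g\ge0}u_{i,g}(\bt)\,\eps^g,
\]
is a polynomial in $(\eps,\bt)$ of degree at most $i$, and it does not depend on $N$. We have $\deg\cL^iP\le d_i$, so Lemma \ref{lem:contract} yields
\begin{equation}\label{iterate}
|u_i(\eps,\bt)|\le\|\cL^iP\|\le2^{-i}\|P\|\qquad\text{for }\bt\in\Omega,\ |\eps|\le d_i^{-3}.
\end{equation}
Cauchy's estimate in $\eps$ now gives
\begin{equation}\label{cauchy}
|u_{i,g}(\bt)|\le2^{-i}d_i^{3g}\,\|P\|\qquad\text{for }\bt\in\Omega .
\end{equation}
Therefore, for every $g$, the series
\begin{equation}\label{mg}
m_g(P;\bt)=\sum_{i\ge0}u_{i,g}(\bt)
\end{equation}
converges uniformly on $\Omega$, and its sum is holomorphic there. The case $n=0$ of the next lemma says that these are the coefficients in the expansion of $\E[P]$. Larger $n$ are used only in Section \ref{sec:density}.

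\begin{lem}\label{lem:expand}
Let $\bt\in\K$ and $k,n\ge0$. Suppose that $N^2\ge2d_n^3$, and put $\eps=N^{-2}$. Then
\[
\Big|\,\E[P]-\sum_{i<n}u_i(\eps,\bt)-\sum_{g<k}\eps^g\sum_{i\ge n}u_{i,g}(\bt)\Big|\le C_k\,2^{-n}\|P\|\,d_n^{3k}\,\eps^k .
\]
\end{lem}

\begin{proof}
We may assume that $\|P\|=1$. Put $x_i=\eps d_i^3$, so that $|u_{i,g}|\,\eps^g\le2^{-i}x_i^g$ by \eqref{cauchy}. Let $J\ge n$ be the largest index with $x_J\le\frac12$. Applying Lemma \ref{lem:loop} $J$ times gives $\E[P]=\sum_{i<J}u_i+\E[\cL^JP]$. The quantity to be estimated is therefore
\[
\sum_{n\le i<J}\ \sum_{g\ge k}u_{i,g}\eps^g\ -\ \sum_{i\ge J}\ \sum_{g<k}u_{i,g}\eps^g\ +\ \E[\cL^JP].
\]
In the first term $x_i\le\frac12$, so the inner sum is bounded by $2\cdot2^{-i}x_i^k$. In the second term $x_i\ge(1+\nu)^{-3}x_{J+1}>\frac12(1+\nu)^{-3}$, so the inner sum is bounded by $C_k2^{-i}x_i^k$. Since $d_J\le N$, \eqref{apriori} and \eqref{iterate} bound the third term by $2^{-J}\le C_k2^{-J}x_J^k$. The total is at most $C_k\sum_{i\ge n}2^{-i}x_i^k$, and \eqref{sum} finishes the proof.
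\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

Call a sequence $(F_N)_{N\ge1}$ of continuous functions on $\K$ \emph{expandable} if there are continuous functions $F^{(g)}$ on $\K$, indexed by $g\in\mathbb{Z}$ and zero for all sufficiently negative $g$, such that for every $k$
\[
\sup_\K\Big|F_N-\sum_{g<k}N^{-2g}F^{(g)}\Big|=O(N^{-2k}).
\]
It is enough to check this for large $N$, because $\K$ is compact. The coefficients $F^{(g)}$ are unique. Expandable sequences form an algebra, which contains the sequence $N^2$. By Lemma \ref{lem:expand} with $n=0$, it contains $\E[P]$ for every $P\in\cP$, and
\begin{equation}\label{EP}
\E_\bt[P]\sim\sum_{g\ge0}N^{-2g}\,m_g(P;\bt).
\end{equation}

\begin{lem}\label{lem:diff}
Let $F_N$ be smooth on $\K$, and suppose that $\partial^\alpha F_N$ is expandable for every multi-index $\alpha$, including $\alpha=0$. Then each $F^{(g)}$ is smooth on $\K$, and the coefficients of $\partial^\alpha F_N$ are the functions $\partial^\alpha F^{(g)}$.
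\end{lem}

\begin{proof}
Along a segment in $\K$ we have $F_N(\bt')-F_N(\bt)=\int_\bt^{\bt'}\sum_j\partial_jF_N\,dt_j$. Uniform expansions can be integrated, and comparing coefficients gives $F^{(g)}(\bt')-F^{(g)}(\bt)=\int_\bt^{\bt'}\sum_j(\partial_jF)^{(g)}\,dt_j$. The integrand is continuous, so $\partial_jF^{(g)}=(\partial_jF)^{(g)}$. Now use induction on $|\alpha|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $F_N=N^{-2}\log\hat Z_N$.

{\it Step 1: the expansion.} For $\bt\in\K$, the segment from $\bz$ to $\bt$ lies in $\K$, and \eqref{deriv} gives
\[
F_N(\bt)=-\sum_{j=1}^\nu t_j\int_0^1\E_{s\bt}[p_j]\,ds .
\]
By \eqref{EP}, $F_N$ is expandable, with coefficients
\begin{equation}\label{eg}
e_g(\bt)=-\sum_{j=1}^\nu t_j\int_0^1m_g(p_j;s\bt)\,ds,\qquad g\ge0 .
\end{equation}
These are holomorphic on $\Omega$, because $\Omega$ is convex and contains $\bz$.

{\it Step 2: derivatives.} Consider the algebra generated by the sequences $N^2$ and $\E[P]$, $P\in\cP$. All its elements are expandable. By \eqref{deriv}, it contains each $\partial_jF_N$ and is closed under each $\partial_j$. So every derivative of $F_N$ is expandable, and Lemma \ref{lem:diff} gives
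\[
\partial^\alpha F_N=\sum_{g=0}^kN^{-2g}\,\partial^\alpha e_g+O(N^{-2k-2})
\]
uniformly on $\K$. Multiplying by $N^2$ proves the estimate in the theorem. The statement about $\T(T,\gamma)$ follows from Lemma \ref{lem:K}.
\end{proof}

\section{The mean density of eigenvalues: smooth test functions}\label{sec:density}

To pass from polynomials to smooth functions we use the polynomial method of Chen, Garza-Vargas, Tropp and van Handel \cite{CGTV,CGV}. It was adapted to expectations that are only approximately polynomial in $1/N$ by Magee, Puder and van Handel \cite{MPV}, and to products of traces in the classical ensembles by Collins and Nagatsu \cite{CN}. Lemma \ref{lem:expand} supplies the approximation that the method requires. We need two classical inequalities for a polynomial $U$ of degree at most $n$ in one variable; see \cite[Chapter 4]{DL}.
\begin{itemize}
\item (Markov) If $U$ is real and $I$ is a compact interval, then $\sup_I|U'|\le2n^2|I|^{-1}\sup_I|U|$.
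\item (Bernstein) Inside the ellipse with foci $\pm1$ whose semiaxes sum to $R>1$, one has $|U|\le R^n\sup_{[-1,1]}|U|$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:density}]
Fix a monomial $Q\in\cP$, of degree $s$. The first three steps show that $\E[p(f)Q]$ is expandable. Constants $C$ may depend on $\nu$, $Q$, $f$, $g$ and $k$, but not on $N$, $\bt$ or the index $q$ below.

{\it Step 1: Chebyshev polynomials.} Define $\tau_q$ by $\tau_q(12\cos\theta)=\cos q\theta$. Then $|\tau_q|\le1$ on $[-12,12]$, and $|\tau_q(\lambda)|\le|\lambda/6|^q$ for real $\lambda$ outside this interval. We have $\tau_0=1$, $\tau_1=\lambda/12$ and $\tau_{q+1}=\frac\lambda6\tau_q-\tau_{q-1}$. By induction, the coefficients of $\tau_q=\sum_la_l\lambda^l$ satisfy $\sum_l|a_l|24^l\le5^q$. Let $P_q=p(\tau_q)Q\in\cP$. These bounds and Lemma \ref{lem:moments} give
\begin{equation}\label{Pq}
\|P_q\|\le5^q\|Q\|,\qquad\text{and}\qquad|\E[P_q]|\le2\cdot6^s\quad\text{for }\bt\in\K,\ N\ge q+s .
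\end{equation}

{\it Step 2: bounds that are polynomial in $q$.} Put $h=q+1$, and use the notation of Section \ref{sec:moments} with $P=P_q$, $d=h+s$ and $n=3h$. Then $d_n\le Ch$ and $2^{-n}\|P_q\|\le C$. Let
\[
U(\eps)=\sum_{i<n}u_i(\eps,\bt)=\sum_gU_g(\bt)\,\eps^g ,
\]
a real polynomial of degree less than $n$ in $(\eps,\bt)$. By \eqref{cauchy} and \eqref{sum},
\begin{equation}\label{tail}
|m_g(P_q;\bt)-U_g(\bt)|\le Ch^{3g}\qquad\text{on }\Omega .
\end{equation}
Let $N_0=C_0h^2$, where the integer $C_0$ is independent of $q$ and so large that $N_0^2\ge2d_n^3$ and $N_0\ge4n^2$. Fix $\bt\in\K$. Lemma \ref{lem:expand} with $k=0$, together with \eqref{Pq}, shows that $|U(N^{-2})|\le C$ for all integers $N\ge N_0$. Every point of $I=[0,N_0^{-2}]$ lies within $N_0^{-3}$ of one of these points $N^{-2}$. By Markov's inequality,
\[
\sup_I|U|\le C+N_0^{-3}\cdot2n^2N_0^2\,\sup_I|U|\le C+\tfrac12\sup_I|U| .
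\]
So $\sup_I|U|\le 2C$, and repeated use of Markov's inequality gives $\sup_I|U^{(k)}|\le Ch^{6k}$ for each $k$. With \eqref{tail}, this shows that
\begin{equation}\label{coef}
|U_g(\bt)|+|m_g(P_q;\bt)|\le Ch^{6g}\qquad\text{on }\K .
\end{equation}
Inserting Taylor's formula for $U$ into Lemma \ref{lem:expand}, we also obtain
\begin{equation}\label{rem}
\Big|\E[P_q]-\sum_{g<k}N^{-2g}m_g(P_q;\bt)\Big|\le Ch^{6k}N^{-2k}\qquad\text{for }\bt\in\K,\ N\ge C_0h^2 .
\end{equation}

{\it Step 3: summation.} On $[-12,12]$ we have $f=\sum_qc_q\tau_q$, where the $c_q$ are the Fourier cosine coefficients of the smooth function $f(12\cos\theta)$. They decay faster than any power of $q$. For large $N$, let $D$ be the largest integer with $C_0(D+1)^2\le N$, so that $D$ is of order $\sqrt N$. Put $r=f-\sum_{q\le D}c_q\tau_q$. On $[-12,12]$ we have $|r|\le\sum_{q>D}|c_q|$. Outside this interval, since $f$ grows polynomially,
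\[
|r(\lambda)|\le C|\lambda/6|^D\le C\,2^{-D}|\lambda/6|^{2D}
\]
when $N$ is large. Also $2D+s\le N$ when $N$ is large, so Lemma \ref{lem:moments} gives
\[
|\E[p(r)Q]|\le C\sum_{q>D}|c_q|+C\,2^{-D},
\]
which decays faster than any power of $N$. Now multiply \eqref{rem} by $c_q$ and sum over $q\le D$. By \eqref{coef}, the sums $\sum_qc_qm_g(P_q;\bt)$ converge uniformly on $\K$, and their tails over $q>D$ also decay faster than any power of $N$. Hence $\E[p(f)Q]$ is expandable, with coefficients
\begin{equation}\label{fg}
\sum_{q\ge0}c_q\,m_g(P_q;\bt),\qquad g\ge0 .
\end{equation}
For $Q=1$ this is the expansion in the theorem, and \eqref{fg} defines $f_g$.

{\it Step 4: derivatives.} The sequences $N^2$, $\E[P]$ and $\E[p(f)P]$, $P\in\cP$, generate an algebra of expandable sequences. By \eqref{deriv} it is closed under each $\partial_j$. So Lemma \ref{lem:diff} applies to $\E[p(f)]$: the $f_g$ are smooth on $\K$, and the expansion may be differentiated term by term.

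{\it Step 5: analyticity.} If $f$ is real analytic near $[-12,12]$, then $|c_q|\le Ce^{-2\delta q}$ for some $\delta>0$. Choose $R>1$ with $R^{3\nu}=e^\delta$. Since $\K$ is convex with nonempty interior, any $\bt_0\in\K$ lies in a closed nondegenerate parallelepiped contained in $\K$. Identify this parallelepiped affinely with $[-1,1]^\nu$. The polynomial $U_g$ has degree less than $3h$ and satisfies \eqref{coef}. Bernstein's inequality, applied in each variable in turn, gives $|U_g|\le Ch^{6g}e^{\delta h}$ on a complex neighborhood of $\bt_0$ that does not depend on $q$. By \eqref{tail}, $m_g(P_q;\bt)$ satisfies a bound of the same form on the intersection of this neighborhood with $\Omega$. There the series \eqref{fg} converges uniformly, so its sum is holomorphic.
\end{proof}

\section{Conclusions}

The expansion \eqref{expansion} follows from three facts about the model at finite $N$:
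\begin{itemize}
\item moments of degree $d\le N$ are at most $6^d$ (Lemma \ref{lem:moments});
\item expectations satisfy the linear identity $\E[P]=[P]_0+\E[\cL P]$ (Lemma \ref{lem:loop});
\item $\cL$ is a contraction on polynomials of degree at most $d$ whenever $|\eps|\le d^{-3}$ (Lemma \ref{lem:contract}).
\end{itemize}
Formulas \eqref{mg} and \eqref{eg} express every $e_g$ through a convergent series, on one explicit domain $\Omega$ common to all genera. Like the theorem of \cite{EM}, the argument is confined to small $\bt$. For one-cut potentials far from the Gaussian one, the expansion is due to \cite{BI,BG}, and the contraction used here does not replace their analysis.

\begin{thebibliography}{99}

\bibitem{APS} S. Albeverio, L. Pastur and M. Shcherbina, \emph{On the $1/n$ expansion for some unitary invariant ensembles of random matrices}, Comm. Math. Phys. \textbf{224} (2001), 271--305.

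\bibitem{BIZ} D. Bessis, C. Itzykson and J.-B. Zuber, \emph{Quantum field theory techniques in graphical enumeration}, Adv. in Appl. Math. \textbf{1} (1980), 109--157.

\bibitem{BI} P. Bleher and A. Its, \emph{Asymptotics of the partition function of a random matrix model}, Ann. Inst. Fourier \textbf{55} (2005), 1943--2000.

\bibitem{BG} G. Borot and A. Guionnet, \emph{Asymptotic expansion of $\beta$ matrix models in the one-cut regime}, Comm. Math. Phys. \textbf{317} (2013), 447--483.

\bibitem{Ch} S. Chatterjee, \emph{Rigorous solution of strongly coupled $SO(N)$ lattice gauge theory in the large $N$ limit}, arXiv:1502.07719.

\bibitem{CJ} S. Chatterjee and J. Jafarov, \emph{The $1/N$ expansion for $SO(N)$ lattice gauge theory at strong coupling}, arXiv:1604.04777.

\bibitem{CGTV} C.-F. Chen, J. Garza-Vargas, J. A. Tropp and R. van Handel, \emph{A new approach to strong convergence}, arXiv:2405.16026.

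\bibitem{CGV} C.-F. Chen, J. Garza-Vargas and R. van Handel, \emph{A new approach to strong convergence II. The classical ensembles}, arXiv:2412.00593.

\bibitem{CN} B. Collins and M. Nagatsu, \emph{Smooth multi-trace statistics of classical ensembles: large $N$ expansions, cumulants, and matrix integrals}, arXiv:2602.04614.

\bibitem{DL} R. A. DeVore and G. G. Lorentz, \emph{Constructive Approximation}, Springer, 1993.

\bibitem{EM} N. M. Ercolani and K. D. T-R McLaughlin, \emph{Asymptotics of the partition function for random matrices via Riemann--Hilbert techniques, and applications to graphical enumeration}, Int. Math. Res. Not. 2003, no. 14, 755--820; arXiv:math-ph/0211022.

\bibitem{Freud} G. Freud, \emph{On the coefficients in the recursion formulae of orthogonal polynomials}, Proc. Roy. Irish Acad. Sect. A \textbf{76} (1976), 1--6.

\bibitem{GMS1} A. Guionnet and \'E. Maurel-Segala, \emph{Combinatorial aspects of matrix models}, ALEA \textbf{1} (2006), 241--279.

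\bibitem{GMS2} A. Guionnet and \'E. Maurel-Segala, \emph{Second order asymptotics for matrix models}, Ann. Probab. \textbf{35} (2007), 2160--2212.

\bibitem{GMS3} A. Guionnet and \'E. Maurel-Segala, \emph{Matrix models at low temperature}, arXiv:2210.05239.

\bibitem{JNP} D. Jekel, E. A. Nikitopoulos and F. Parraud, \emph{Asymptotic expansion for transport maps between laws of multimatrix models}, arXiv:2604.03213.

\bibitem{MPV} M. Magee, D. Puder and R. van Handel, \emph{Strong convergence of uniformly random permutation representations of surface groups}, arXiv:2504.08988.

\bibitem{MS} \'E. Maurel-Segala, \emph{High order expansion of matrix models and enumeration of maps}, arXiv:math/0608192.

\bibitem{Mehta} M. L. Mehta, \emph{Random Matrices}, 3rd ed., Elsevier, 2004.

\bibitem{PS} F. Parraud and K. Schnelli, \emph{The free energy of matrix models}, arXiv:2310.12948.

\bibitem{Stanley} R. P. Stanley, \emph{Enumerative Combinatorics}, vol. 2, Cambridge University Press, 1999.

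\end{thebibliography}

\end{document}
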